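\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\alg}[1]{\underline{\sf #1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lc}{lc}

\begin{document}
\title{Integration of Superelliptic Integrals\\ in Time Polynomial in $\log k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
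\maketitle

\begin{abstract}
Let $I=\int P/(QS^{a/k})\,dx$, where $P,Q,S$ have degree at most $d$ and coefficients of $h$ bits in a number field of degree $D$. We give a deterministic algorithm which decides whether $I$ is elementary, and if so computes it, in $(2dDh\log k)^{O(1)}$ bit operations. There is no genericity assumption and no condition on $S$. The genus of $y^k=S(x)$ can be exponential in the size of the input. The main step is a theorem of Chebyshev type: once $k$ exceeds a fixed polynomial in $d,D,h$, every elementary integral comes from one obvious substitution.
\end{abstract}

\noindent{\bf Subject classification: 68W30}
\bigskip

We study the superelliptic integrals
$$I=\int \frac{P(x)}{Q(x)S(x)^{a/k}}\,dx,\qquad 0<a<k,\quad \gcd(a,k)=1,$$
where $P,Q,S$ are polynomials of degree at most $d$ over a number field $\K$ of degree $D$, and $QS\neq0$. The field is given by the minimal polynomial of an integral generator, and its elements by their coordinates in the power basis. All integers in these data have at most $h$ bits, and $d,h\ge1$. The integers $a,k$ are written in binary. Implied constants are absolute and effective throughout.

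\begin{defi}
The integral $I$ is \emph{elementary} if $I=G_0+\sum_i\lambda_i\ln G_i$ with $\lambda_i\in\C$ and $G_i\in\C(x,S^{1/k})$. By Liouville's theorem this agrees with the usual notion.
\end{defi}

This property is decidable by the work of Risch and Trager \cite{Ri,Tr}, refined by Bertrand \cite{Be} for $k=2$. Combot \cite{Co} treats the case where $a=1$, $\K$ is the $k$th cyclotomic field, and $S$ is square free of degree prime to $k$. For generic inputs he obtains $O((kd)^{\omega+2g+1}h^{g+1})$ operations, where $\omega$ is the exponent of linear algebra and $g=(k-1)(\deg S-1)/2$ is the genus. This is doubly exponential in $\log k$. The recent method of Blake \cite{Bl} covers more general integrands, but may stop without a decision. We prove the following.

\begin{thm}\label{thm1}
The deterministic algorithm \alg{ElementaryIntegrate} decides whether $I$ is elementary, and if so computes it, in $(2dDh\log k)^{O(1)}$ bit operations.
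\end{thm}

As usual, conjugate logarithms are returned as a sum over the roots of a polynomial. There are three obstacles to such a bound.

\medskip
\textbf{Problem 1}. The curve $y^k=S(x)$ is too large. Even an algorithm polynomial in its degree and genus takes exponential time in $\log k$. For large $k$ we replace all computation on the curve by a classification, which is our main contribution.

\begin{thm}\label{thm2}
There is an absolute constant $c_0$ with the following property. Write $S=\gamma S_0^e$, with $\gamma\in\K^*$ and $S_0$ monic, nonconstant and not a perfect power. Assume
$$k\geq (2dD)^{c_0}h^3 .$$
Then, for every $P\in\C[x]$ of any degree, $I$ is elementary if and only if
$$\frac PQ=G'-\frac ak\,\frac{S'}{S}\,G+F(S_0)\,S_0'$$
for some rational functions $F,G$. For $P\in\K[x]$ of degree at most $d$, the integration problem is then solved in $O(d^3)$ operations in $\K$, whatever the value of $k$.
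\end{thm}

So, after removing an algebraic part, the substitution $t=S_0(x)$ is the only source of elementary integrals. The model is Chebyshev's theorem on binomial differentials \cite{Ch}. The closest recent result we know is Arul's description of the torsion points on $y^n=x^m+1$ and on the generic superelliptic curve \cite{Ar}. Here the curve is arbitrary, and we must handle divisors with many points. The proof compares local lifts of Frobenius modulo $p^2$, a technique of Deligne--Illusie \cite{DI} and Buium \cite{Bu}.

\medskip
\textbf{Problem 2}. For the remaining values of $k$, the residues can generate a field of factorial degree. Combot avoids this field by taking traces to rupture fields, and shows that this suffices for generic inputs. We keep his idea, and Proposition \ref{trace} shows that no genericity is needed.

\medskip
\textbf{Problem 3}. Multiplying a divisor class by a large integer can produce coefficients of exponential size. A bound of Nagell--Lutz type which would prevent this for torsion classes is asked for in \cite{Co}. We prove one in terms of the N\'eron--Tate height $\hat h$.

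\begin{thm}\label{thm3}
In the representation of Section \ref{rep}, the reduced divisor of a class $\mathbf x$ in the Jacobian has coefficients of logarithmic height at most $(2kdDh)^{O(1)}(1+\hat h(\mathbf x))$.
\end{thm}

Related bounds were obtained by Arakelov theory for modular curves \cite{EC} and for hyperelliptic curves \cite{Ho}. We give a direct argument.

\section{Integral Decomposition}

\subsection{Hermite reduction}\label{herm}

Rational integrands are handled in polynomial time by Hermite's method, so let $S=\gamma S_0^e$ be as in Theorem \ref{thm2}. This form is found by square free factorization. We drop the constant $\gamma^{-a/k}$, move $S_0^{\lfloor ae/k\rfloor}$ into $Q$, and keep the fractional part of $ae/k$ as exponent. If that part is zero, the integrand is rational. This \emph{normalization} divides $k$ by at most $d$, at most doubles $d$, and multiplies $h$ by $(2dD)^{O(1)}$.

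From now on $k\ge2$, $S$ is monic of degree $n\geq1$, and the multiplicities $m_\alpha$ of its roots $\alpha$ have greatest common divisor $1$. Then $y^k=S(x)$ is absolutely irreducible. Let $\CC$ be its smooth projective model and $g$ its genus. Let $\xi$ be a primitive $k$th root of unity and $\sigma(x,y)=(x,\xi y)$.

\begin{defi}
A function, differential or divisor has \emph{type} $j$ if $\sigma^*$ multiplies it by $\xi^{-j}$. A differential is \emph{reduced} if its poles are simple, and \emph{logarithmic} if it is a linear combination of differentials $df/f$. A divisor with complex coefficients is \emph{logarithmic} if it is a linear combination of principal divisors.
\end{defi}

In these combinations the coefficients can be taken linearly independent over $\Q$. This gives two facts.
\begin{itemize}
\item[(F1)] A logarithmic differential is determined by its divisor of residues.
\item[(F2)] A logarithmic divisor is a combination of principal divisors whose supports lie in its own. It stays logarithmic when a $\Q$-linear map is applied to its coefficients. A divisor with integer coefficients is logarithmic if and only if it is torsion.
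\end{itemize}
A reduced differential of type $a$ has no residue, and hence no pole, at a point fixed by a nontrivial power of $\sigma$.

\begin{prop}\label{hermite}
There is at most one $G\in\C(x)$ such that $\Omega=(P/Q)y^{-a}dx-d(Gy^{-a})$ is reduced, and then $QG$ is a polynomial. The integral $I$ is elementary if and only if $G$ exists and $\Omega$ is logarithmic. For $P\in\K[x]$, finding $G$ takes $O(d^3)$ operations in $\K$ and polynomial time.
\end{prop}

\begin{proof}
Projection on type $a$ preserves exact differentials and logarithmic differentials, which gives the criterion. A function whose differential is reduced is constant, which gives uniqueness.

At a pole of $Gy^{-a}$, the integrand has a pole of order one higher. So $G=T/Q$, where $T$ is a polynomial of degree at most $\max(\deg P+1,\deg Q+n)$. The differential $Ry^{-a}dx$ is reduced if and only if $\deg R\le an/k-1$ and $\ord_cR\geq (a/k)\ord_cS-1$ for all $c\in\C$. For $R=P/Q-G'+(a/k)GS'/S$, these conditions are a degree bound and a divisibility condition on the polynomial $RQ^2S$. They form a linear system of size $O(d)$ for $T$.
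\end{proof}

\subsection{Trace divisors}

Let $\Omega$ be reduced and defined over $\K$, and let $\Sigma$ be its set of poles. Let $\tr:\Qb\to\Q$ be the trace divided by the degree. For $X\in\Sigma$ and $\beta\in\K(X)$ put
$$\Delta_{X,\beta}=\sum_{Y\in\Sigma}\tr(\beta\res_Y\Omega)\,Y .$$
This divisor has rational coefficients and degree $0$, and it is defined over $\K(X)$. In the next statement, $X$ runs through representatives of the Galois orbits in $\Sigma$, and $\beta$ through a $\Q$-basis of $\K(X)$.

\begin{prop}\label{trace}
The differential $\Omega$ is logarithmic if and only if each $\Delta_{X,\beta}$ is the residue divisor of a logarithmic differential $\Omega_{X,\beta}$, and there are $c_{X,\beta}\in\K(X)$ with
\begin{equation}\label{eqtr}
\Omega=\sum_{X,\beta}\Tr_{\K(X)/\K}(c_{X,\beta}\,\Omega_{X,\beta}).
\end{equation}
\end{prop}

\begin{proof}
The condition is clearly sufficient. Assume that $\Omega$ is logarithmic. By (F1) and (F2), the $\Omega_{X,\beta}$ exist and are defined over $\K(X)$.

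Let $\mathbb L/\Q$ be a finite Galois extension containing all $\K(Y)$, $Y\in\Sigma$, and let $V=\sum_Y\K(Y)\subset\mathbb L$. Give the $\Q$-vector space $\mathbb L$ a Galois invariant positive definite quadratic form. The normalized trace from $\mathbb L$ to $\K(Y)$ averages over a subgroup, so it is the orthogonal projection on $\K(Y)$.

Suppose that $v\in V$ satisfies $\tr(\beta v)=0$ for all $Y\in\Sigma$ and $\beta\in\K(Y)$. Then all these projections of $v$ vanish. So $v$ is orthogonal to $V$, and $v=0$. Hence the forms $\tr(\beta\,\cdot)$ span the dual of $V$.

All residues of $\Omega$ lie in $V$. So its residue divisor is an $\mathbb L$-linear combination of the $\Delta_{X,\beta}$ and their conjugates over $\K$. Averaging this relation over $\Gal(\mathbb L/\K)$ gives \eqref{eqtr} for the residues, and (F1) concludes.
\end{proof}

\section{Radicals of Large Index}

In this section $k>n$, and \emph{bounded} means at most $(2dD)^{O(1)}$. Let $B$ be the set of all $b$ such that $S(b)=S(b')\neq0$ for some root $b'$ of $Q$. A \emph{fibre} is the set of elements of $B$ with a given value of $S$. For $u=(u_b)_{b\in B}$ and $j$ prime to $k$, put
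$$\Delta_j(u)=\sum_{b\in B}\ \sum_{y^k=S(b)}u_b\,y^{-j}\cdot(b,y).$$
We call $u$ \emph{balanced} if its sum over each fibre is zero. Theorem \ref{thm2} will follow from the next statement.

\begin{prop}\label{rigid}
There is an absolute constant $c_1$ such that, if $k\geq(2dD)^{c_1}h^3$, the only balanced $u\in\C^B$ with $\Delta_a(u)$ logarithmic is $u=0$.
\end{prop}

Dividing $S$ by one of the values $S(b)$ changes $\CC$ by an isomorphism and $\Delta_a(u)$ by a constant factor. We will do this once, so $S$ need not be monic in the proof.

\subsection{A Frobenius congruence}

Call a prime $p\nmid 2k$ \emph{good} if the following holds at every place above $p$. The field generated by $\K$, $B$ and the roots of $S$ is unramified, the elements of $B$ and the roots of $S$ are integral with distinct reductions, and the leading coefficient of $S$ is a unit.

These conditions involve a bounded number of algebraic numbers, of bounded degree and of height at most $(2dD)^{O(1)}h$. Looking at the extreme coefficients and the discriminants of their minimal polynomials, we see that at most $(2dD)^{O(1)}h+\log_2k$ primes are not good.

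Fix a good prime $p$ and a place of $\Qb$ above it. Let $\W$ be the ring of Witt vectors of $\Fb$, with Frobenius automorphism $\phi$. For $s\in\W^*$ put $\ell(s)=(\phi(s)/s^p-1)/p$.

\begin{lem}\label{frob}
Let $j$ be prime to $k$, and assume
$$0<j<k/n,\qquad pj=\mu k+i,\qquad 0<i<k/n,$$
with $\mu$ an integer. Let $u\in\W^B$ be such that $\Delta_j(u)$ is a linear combination of principal divisors. Then
\begin{equation}\label{eqfrob}
\sum_{b\in B}u_b^p\left(\int_0^\alpha\frac{(S(x)/S(b))^\mu-1}{x-b}\,dx-\ell(\alpha-b)\right)\bmod p
\end{equation}
has the same value for all roots $\alpha$ of $S$.
\end{lem}

The integrand is a polynomial of degree less than $\mu n$, and $\mu n<p$, so the integral lies in $\W$. What matters later is that the term $\ell(\alpha-b)$ does not depend on $\mu$.

\begin{proof}
Let $\mathcal R\subset\W$ be a set of representatives of $\Fb$ containing $B$ and the roots of $S$. The normalization of $\mathbb P^1_\W$ in $\CC$ is smooth, and its special fibre $\bar\CC$ is the curve $y^k=\bar S(x)$. For $c\in\mathcal R$, the completed local ring at a point above $\bar c$ is $\W[[t]]$, with $t^e=x-c$ for some $e\mid k$. Above infinity the same holds with $t^e=1/x$.

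\emph{Step 1: no holomorphic differentials.} Suppose that $A(x)y^{-j}dx$ is holomorphic on $\CC$ or on $\bar\CC$. Since $0<jm_\alpha/k<1$, the function $A$ is a polynomial. At infinity we get $\deg A<jn/k-1<0$, so $A=0$. Thus a reduced differential of type $j$ is determined by its residues. The same is true for type $i$.

\emph{Step 2: integrality.} Among the divisors supported above $B$, let $\Lambda_0\subset\Lambda_1$ be the groups of principal divisors and of torsion divisors. The group $\Lambda_1$ is saturated, so $\Delta_j(u)\in\Lambda_1\otimes\W$. We claim that $\Delta_j(u)\in\Lambda_0\otimes\W$.

If not, the finite group $\Theta=\Lambda_1/\Lambda_0$ has a nonzero element of type $j$ in $\Theta[p]\otimes\Fb$. As $p$ is odd and unramified, reduction is injective on the torsion of the Jacobian \cite[Appendix]{Ka}. Moreover, the map $[E]\mapsto df/f$, where $\dv f=pE$, embeds $\mathrm{Pic}(\bar\CC)[p]\otimes\Fb$ in the space of holomorphic differentials on $\bar\CC$ \cite{Se}. Both maps commute with $\sigma^*$, which contradicts Step 1.

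So $\Delta_j(u)=\sum_\nu\lambda_\nu\dv f_\nu$ with $\lambda_\nu\in\W$ and $\dv f_\nu$ supported above $B$. We scale each $f_\nu$ to be a unit at the generic point of $\bar\CC$. Put
$$\Omega=\sum_\nu\lambda_\nu\frac{df_\nu}{f_\nu},\qquad \Omega^\phi=\sum_\nu\phi(\lambda_\nu)\frac{df_\nu}{f_\nu},\qquad R=\sum_b\frac{u_b}{x-b}.$$
Their residues at $(b,y)$ are $u_by^{-j}$ and $\phi(u_by^{-j})$. By (F1) they have types $j$ and $i$. We have $\phi(u_by^{-j})\equiv u_b^pS(b)^{-\mu}y^{-i}$ modulo $p$, so Step 1 gives
\begin{equation}\label{eqom}
\Omega=Ry^{-j}dx,\qquad \Omega^\phi\equiv\sum_b u_b^p\,\frac{(S/S(b))^\mu}{x-b}\,y^{-pj}dx \pmod p .
\end{equation}

\emph{Step 3: lifts of Frobenius.} Let $\mathcal V$ be the completed local ring at the generic point of $\bar\CC$. The map $x$ is \'etale there. So for each $c\in\W$ there is a unique lift $\Phi_c$ of Frobenius to $\mathcal V$ which extends $\phi$ and sends $x-c$ to $(x-c)^p$. We have $\Phi_c(x)=x^p+p\delta_c(x)$, where
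$$\delta_c=\frac{\phi(c)+(x-c)^p-x^p}{p},\qquad \deg\delta_c<p,\qquad \delta_c'=(x-c)^{p-1}-x^{p-1}.$$
Define a homomorphism from $\mathcal V^*$ to the additive group of $\Fb(\bar\CC)$ by
$$\mathcal L_c(f)=\frac{\Phi_c(f)/f^p-1}{p}\bmod p.$$
Differentiation and Taylor's formula modulo $p^2$ give, with $f'=df/dx$,
\begin{equation}\label{eqL}
d\mathcal L_0(f)=(f'/f)^px^{p-1}dx-df/f,\qquad \mathcal L_c(f)=\mathcal L_0(f)+\delta_c\,(f'/f)^p .
\end{equation}
Let $c\in\mathcal R$. By uniqueness of lifts, $\Phi_c$ agrees with the lift $t\mapsto t^p$ of $\W[[t]]$ at each point above $\bar c$. There $f_\nu$ is a power of $t$ times a unit, and $\mathcal L_c(t)=0$. Hence $\mathcal L_c(f_\nu)$ is regular above $\bar c$. Likewise $\mathcal L_0(f_\nu)$ is regular above infinity.

\emph{Step 4: gluing.} We now work modulo $p$. Write the component of type $pj$ of $\sum_\nu\phi(\lambda_\nu)\mathcal L_c(f_\nu)$ as $H_c(x)y^{-pj}$. By \eqref{eqom} and \eqref{eqL},
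$$H_0'=x^{p-1}R^p-\sum_bu_b^p\frac{(S/S(b))^\mu}{x-b},\qquad H_c=H_0+\delta_cR^p .$$
By Step 3, $H_c$ is regular at $c$ for $c\in\mathcal R$, $H_\alpha$ vanishes at $\alpha$ for each root $\alpha$ of $S$, and $\deg H_0\le pjn/k<p$. Consider
$$H=H_0+\sum_b\frac{u_b^p\,\delta_b}{(x-b)^p}=H_c+\sum_bu_b^p\,\frac{\delta_b-\delta_c}{(x-b)^p}.$$
The second expression shows that $H$ is regular at every $c\in\mathcal R$. The first shows that $\deg H<p$. So $H$ is a polynomial, determined up to a constant by its derivative. We find
$$H'=-\sum_bu_b^p\,\frac{(S/S(b))^\mu-1}{x-b},\qquad H(\alpha)=-\sum_bu_b^p\,\ell(\alpha-b),$$
where the last equality uses $\delta_b(\alpha)-\delta_\alpha(\alpha)=-(\alpha-b)^p\ell(\alpha-b)$. Hence \eqref{eqfrob} equals $H(0)$ for every $\alpha$.
\end{proof}

\textbf{Example.} Take $S=2x^2-1$, $k=4$, $j=1$ and $u_{\pm1}=\pm1$. The divisor $\Delta_1(u)$ is logarithmic, by the example in Section \ref{proof2}. For $p=5$ we have $\mu=i=1$, and the lemma predicts $\ell\big(\frac{\alpha-1}{\alpha+1}\big)\equiv4\alpha$ for $\alpha=1/\sqrt2$. Both sides are indeed $2\sqrt2$ modulo $5$.

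\subsection{Conjugate divisors}

To apply Lemma \ref{frob} we need logarithmic divisors of many types $j$, depending on $j$ in a controlled way. Assume that $k\ge(2dD)^{c_1}h^3$ with $c_1$ large, and that Proposition \ref{rigid} fails.

\begin{lem}\label{conj}
After dividing $S$ by some $S(b_1)$, there are a bounded number $w$ and balanced vectors $u(j)$, indexed by the integers $j$ prime to $k$ and not all zero, with the following properties.
\begin{itemize}
\item[(a)] $\Delta_j(u(j))$ is logarithmic, and $u_b(j)\in\K(b_1,b)$.
\item[(b)] $u_b(j+k)=S(b)u_b(j)$. If $u_b(j)\ne0$, then $S(b)$ is a root of unity of order at most $w$.
\item[(c)] $u(j)=\sum_{(\psi,\eta)\in\Psi}\psi(j)\eta^j z_{\psi,\eta}$ for fixed vectors $z_{\psi,\eta}$, where $|\Psi|\le w$. Each $\eta$ is a root of unity of order at most $w$ and prime to $k$. Each $\psi$ is a primitive Dirichlet character of order at most $w$. Its conductor divides $kw'$ for some $w'\le w$ whose prime factors divide $k$.
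\end{itemize}
\end{lem}

\begin{proof}
The balanced $u$ with $\Delta_a(u)$ logarithmic form a vector space. By (F2) it is defined over $\Qb$, and it is stable under $\Gal(\Qb/\K)$ acting on both the entries and the indices. By Galois descent it contains some $u\neq0$ with $u_b\in\K(b)$ for all $b$. Choose $b_1$ with $u_{b_1}\ne0$, and scale so that $S(b_1)=u_{b_1}=1$. The fields $\K_b=\K(b_1,b)$ have bounded degree.

Let $\tr_\xi:\Qb\to\Q(\xi)$ be the normalized trace. It is $\Q(\xi)$-linear and commutes with $\Gal(\Qb/\Q)$. Let $\tau_s$ be the automorphism $\xi\mapsto\xi^s$. For $y_b^k=S(b)$ put
$$r_b=\tr_\xi(u_by_b^{-a}),\qquad u_b(j)=y_b^j\,\tau_{j/a}(r_b).$$
Neither $u_b(j)$ nor $y_b^ar_b$ depends on the choice of $y_b$. It follows that $y_b^ar_b\in\K_b$.

The divisor $\Delta_j(u(j))$ is obtained by applying $\tau_{j/a}\circ\tr_\xi$ to the coefficients of $\Delta_a(u)$, so it is logarithmic. Taking the same $y_b$ throughout a fibre shows that $u(j)$ is balanced. Also $u_{b_1}(j)=1$ and $u_b(j+k)=S(b)u_b(j)$.

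Now suppose $r_b\ne0$. Then $y_b^a\in\K_b(\xi)$, and so $y_b\in\K_b(\xi)$. Hence $Y^k-S(b)$ has abelian Galois group over $\K_b$. By Schinzel's theorem \cite[Theorem 2]{Sc}, this implies $S(b)^{w_0}=\theta^k$ with $\theta\in\K_b$, where $w_0$ is the number of $k$th roots of unity in $\K_b$. The number $w_0$ is bounded, so $\theta$ has logarithmic Weil height at most $(2dD)^{O(1)}h/k$. A nonzero algebraic number of degree $m$ which is not a root of unity has height $\gg m^{-2}$ \cite{Do}. So for $c_1$ large, $\theta$ and $S(b)$ are roots of unity. The order of $S(b)\in\K_b$ is bounded, which proves (b).

Split the order of $S(b)$ as $w'w''$, where $w''$ is its largest divisor prime to $k$. We can choose $y_b=\zeta\eta$, where $\zeta^{kw'}=1$ and $\eta$ is a power of $S(b)$ of order $w''$. Then $z=\zeta^ar_b=\eta^{-a}y_b^ar_b$ lies in the intersection $\mathbb A$ of $\K_b$ with the $kw'$th cyclotomic field. Extending $\tau_s$ to that cyclotomic field, we get
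$$u_b(j)=\eta^j\,\tau_{j/a}(z)\in\K_b .$$
The function $j\mapsto\tau_{j/a}(z)$ is a linear combination of the characters of $\Gal(\mathbb A/\Q)$, a group of bounded order. Collecting these terms over all $b$ gives (c).
\end{proof}

\begin{lem}\label{char}
If $c_1$ is large, every interval of length at least $k^{0.64}$ contains $|\Psi|$ integers $j$ prime to $k$ for which the square matrix $(\psi(j)\eta^j)$ is invertible.
\end{lem}

\begin{proof}
Let $J$ be the set of integers prime to $k$ in the interval. We show that the Gram matrix of the functions $j\mapsto\psi(j)\eta^j$ on $J$ is invertible. Its diagonal entries are $|J|\gg k^{0.63}$.

Any other entry is $\sum_{j\in J}\chi(j)\zeta^j$ with $(\chi,\zeta)\ne(1,1)$. Here $\chi$ is primitive of conductor $f\le kw^2$, and $\zeta$ has order $t\le w^2$ prime to $kf$. M\"obius inversion bounds this entry by
$$\sum_{e\mid k}\Big|\sum_{i}\chi(i)\zeta^{ei}\Big|,$$
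where each inner sum runs over an interval. If $f=1$, then $\zeta^e\ne1$ and the inner sum is at most $t$. If $f>1$, split it into residue classes modulo $t$. Each class gives a sum of $\chi$ over an interval, up to a factor of modulus one, and the P\'olya--Vinogradov inequality bounds this by $O(\sqrt f\log f)$. So the entry is $O(w^4k^{0.6})$. For $c_1$ large the Gram matrix is strictly diagonally dominant.
\end{proof}

\subsection{Rigidity}\label{proof2}

\begin{proof}[Proof of Proposition \ref{rigid}]
We continue to assume that the proposition fails.

\emph{Choice of $p$.} Let $\varepsilon=1/(2n(n+1))$. By Chebyshev's estimates and the pigeonhole principle, there is $p_0\in[k^{0.35},2k^{0.35}]$ such that $[p_0,(1+\varepsilon)p_0]$ contains $\gg\varepsilon k^{0.35}/\log k$ primes. For $0\le\mu\le n$ consider the interval
$$\frac{\mu k}{p_0}<j<\Big(\mu+\frac1{2n}\Big)\frac{k}{p_0}.$$
For $c_1$ large its length exceeds $k^{0.64}$. Each $j$ in it satisfies
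$$0<j<k/n,\qquad \mu k<pj<\mu k+k/n\qquad\text{for all }p\in[p_0,(1+\varepsilon)p_0].$$
Choose a set $J_\mu$ in this interval by Lemma \ref{char}. These sets are fixed before $p$ is chosen.

Let $\delta$ be the product of the $n+1$ resulting determinants. It is a nonzero algebraic integer, its conjugates are at most $w^{w(n+1)}$ in modulus, and it lies in a field unramified at the primes $p>w$. If such a prime has no place above it at which $\delta$ is a unit, then $p$ divides $\delta$. This happens for a bounded number of primes.

Since $h\le k^{1/3}$, for $c_1$ large there is a good prime $p\in[p_0,(1+\varepsilon)p_0]$ with $p>\max(w,n^2)$, and a place above it at which $\delta$ is a unit.

\emph{One vector for all $\mu$.} Let $U$ be the $\W$-module generated by all the $u(j)$. By Lemma \ref{conj}(c) and the choice of the place, for each $\mu\le n$ it is generated by the $u(j)$ with $j\in J_\mu$. Multiply all $u(j)$ by one power of $p$, so that $U\subset\W^B$ and its image $\bar U$ in $\Fb^B$ is nonzero. The expression \eqref{eqfrob} is semilinear in $u$. So the conclusion of Lemma \ref{frob} holds for every $u\in\bar U$ and every $\mu\in\{0,\dots,n\}$.

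By Lemma \ref{conj}(b), $\bar U$ is stable under multiplication by $(S(b))_b$. The values $S(b)$ that occur are roots of unity of order prime to $p$, so distinct values stay distinct modulo $p$. Therefore $\bar U$ contains a nonzero $u$ supported on one fibre $S=\beta$, and $\sum_bu_b=0$. Working over $\Fb$, put
$$T=(S-\beta)\sum_b\frac{u_b^p}{x-b}.$$
This is a nonzero polynomial of degree at most $n-2$. Subtracting \eqref{eqfrob} for $\mu$ from \eqref{eqfrob} for $\mu+1$ eliminates $\ell$. We find that, for $0\le\mu<n$, the integral $\int_0^\alpha TS^\mu dx$ does not depend on the root $\alpha$.

\emph{Contradiction.} Thus $TS^\mu$ has a primitive of degree at most $(\mu+1)n-1<p$ which vanishes at all the roots of $S$. It vanishes at $\alpha$ to order at least $\mu m_\alpha+1$. So it equals $AS^\mu$, where $A$ lies in the space $\mathcal A$ of polynomials of degree less than $n$ vanishing at every root of $S$. In other words, for $0\le\mu<n$, the polynomial $T$ is in the image of $\mathcal A$ under
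$$L_\mu(A)=A'+\mu AS'/S .$$

The map $L_\mu$ is injective on $\mathcal A$ for every $\mu\in\Fb$. Indeed, suppose $L_\mu(A)=0$ with $A\ne0$. Then $\ord_\alpha A\equiv-\mu m_\alpha$ for all $\alpha$. As $p>n^2$, the positive integers $\ord_\alpha A$ are proportional to the $m_\alpha$. The $m_\alpha$ have greatest common divisor $1$, so $S$ divides $A$, which is impossible.

The minors of size $\dim\mathcal A+1$ of the matrix $(L_\mu\mid T)$ have degree at most $\dim\mathcal A\le n-1$ in $\mu$. They vanish at $n$ values, so they vanish identically. Hence $T=L_\mu(A_\mu)$ with $A_\mu$ a rational function of $\mu$. By injectivity $A_\mu$ has no finite pole, so it is a nonzero polynomial in $\mu$. Its leading coefficient $A_*$ must satisfy $A_*S'/S=0$, because $T$ does not depend on $\mu$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The condition is sufficient, since $\int F(t)t^{-ae/k}dt$ is elementary. For the converse, normalize as in Section \ref{herm}. Powers of $S_0$ can be absorbed into $F$ and $G$, so this does not affect the condition. For $c_0$ large, the normalized data satisfy the hypothesis of Proposition \ref{rigid}.

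If $I$ is elementary, Proposition \ref{hermite} gives a logarithmic differential $Ry^{-a}dx$. Since $k>n$, it has no pole above infinity or above a root of $S$, so its poles lie above $B$. Put
$$F(t)=\sum_{\beta\in S(B)}\frac{\gamma_\beta}{t-\beta},\qquad\gamma_\beta=\frac1n\sum_{S(b)=\beta}\res_bR .$$
Partial fractions in $y$ give
\begin{equation}\label{eqout}
\int F(S)S'y^{-a}dx=\int kF(y^k)y^{k-1-a}dy=\sum_\beta\gamma_\beta\sum_{z^k=\beta}z^{-a}\ln(y-z).
\end{equation}
So $(R-F(S)S')y^{-a}dx$ is logarithmic. Its residue divisor is $\Delta_a(u)$ with $u$ balanced, because the residues of $F(S)S'$ on the fibre $S=\beta$ add up to $n\gamma_\beta$. By Proposition \ref{rigid} and (F1), $R=F(S)S'$.

For the algorithm, compute $R$ and test by repeated division whether the numerator and denominator of $R/S'$ are polynomials in $S$. If they are not, $I$ is not elementary. If they are, we obtain $F=F_1/F_2\in\K(t)$. Since $Ry^{-a}dx$ is reduced, $F$ vanishes at infinity and has only simple nonzero poles. Then \eqref{eqout} applies with $\gamma_\beta=F_1(\beta)/F_2'(\beta)$. All this takes $O(d^3)$ operations in $\K$ and polynomial time.
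\end{proof}

\textbf{Example.} The integral $\int(x-1)^{-1}(x^3+8)^{-1/k}dx$ is already reduced, and $1/(x^2(x-1))$ is not a function of $x^3$. So it is not elementary for any large $k$.

Some lower bound on $k$ is needed in Theorem \ref{thm2}. The classical substitution $v=(2x^n-1)^{1/2n}/x$ gives
$$\int\frac{dx}{(1-x^n)(2x^n-1)^{1/2n}}=\int\frac{v^{2n-2}\,dv}{1-v^{2n}},$$
which is elementary. For $n\ge2$ its residues at the points $(b,1)$, $b^n=1$, are not all equal, so it does not have the form of Theorem \ref{thm2}. The threshold must therefore exceed $2d$.

\section{Computations in Jacobians}

It remains to test whether $\Omega$ is logarithmic in time polynomial in $k$. In this section \emph{small} means at most $(2kdDh)^{O(1)}$. We use freely that linear algebra and factorization over number fields take polynomial time \cite{Le}.

\subsection{Representation of divisors}\label{rep}

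Substitute $x_0+1/x$ for $x$, where $x_0$ is a small integer with $Q(x_0)S(x_0)\ne0$. Then multiply $y$ by a suitable constant and a suitable element of $\K(x)$. We may thus assume that $S$ is monic of degree $n$ divisible by $k$, with all $m_\alpha<k$. Up to a constant factor, $\Omega$ is still defined over $\K$ and has small size. Its poles are finite points with $y\ne0$.

Let $O$ be the point at infinity where $y\sim x^{n/k}$, with local parameter $z=1/x$. The functions
$$y_t=y^t\Big/\prod_\alpha(x-\alpha)^{\lfloor tm_\alpha/k\rfloor},\qquad 0\le t<k,$$
form an integral basis over $\K[x]$. So the Riemann--Roch space $L(wO)$ lies in the span of the $x^iy_t$ with $i\le w$. It is found by linear algebra from the expansions at infinity.

Fix $w=6g+|\Sigma|+1$. We use the basis of $L(wO)$ which is in reduced echelon form for the expansions in $z$. It has small height, and the coordinates of a function in it are among the coefficients of $z^{-w},\dots,z^0$ in its expansion.

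Effective divisors $E$ will always avoid $O$, and $[E]$ denotes the class of $E-(\deg E)O$. For $F\in L(wO)$, we write $(F)_0$ for its divisor of zeros and $\lc F$ for its leading coefficient in $z$. Each class is $[E]$ for a unique effective $E$ of least degree, its \emph{reduced divisor}, and $\deg E\le g$. Following Khuri-Makdisi \cite{KM}, we represent $E$ by the reduced echelon basis of $V_E=L(wO-E)$.

\subsection{Height of reduced divisors}

Sums over places $v$ carry the usual weights, so that the product formula holds and the infinite places have total weight $1$. Let $\|F\|_v$ be the norm of the coordinate vector, Euclidean at infinite places and the maximum at finite places. Put $\hgt(F)=\sum_v\log\|F\|_v$. The height of a subspace is that of its Pl\"ucker vector.

We use N\'eron's local symbols $g_v(X,Y)$ of $X-O$ and $Y-O$, normalized at $O$ by $z$ \cite{Gr}. At finite places, harmonicity is meant on the Berkovich curve \cite{Th}. The properties we need are the following.
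\begin{itemize}
\item The function $g_v(\cdot,Y)$ is harmonic off $Y$ and $O$. It has the singularity $\log|t|_v$ at $Y$, for a local parameter $t$, and $g_v(X,Y)+\log|z(X)|_v\to0$ as $X\to O$.
\item We have $\log|F(X)|_v=\log|\lc F|_v+\sum_{Y\in(F)_0}g_v(X,Y)$.
\item We have $\sum_vg_v(X,Y)=\langle[X],[Y]\rangle$, the N\'eron--Tate pairing, and $\hat h(\mathbf x)=\langle\mathbf x,\mathbf x\rangle\ge0$. This includes $X=Y$, if $g_v(Y,Y)$ is defined by subtracting $\log|t|_v$ for a fixed algebraic local parameter $t$.
\end{itemize}

Put $r_v=\kappa_v/\max(1,\max_\alpha|\alpha|_v)$, with $\kappa_v=1/2$ for infinite $v$ and $\kappa_v=|k|_v^2$ for finite $v$. Then $-\sum_v\log r_v$ is small. The series $y=z^{-n/k}\prod_\alpha(1-\alpha z)^{m_\alpha/k}$ parametrizes a disc $|z|_v<r_v$ around $O$. Let $\lambda_v(X)=-\log|z(X)|_v$ on this disc, and $\lambda_v(X)=-\log r_v$ outside it. Put $\lambda=\sum_v\lambda_v\ge0$, and extend these functions additively to divisors.

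\begin{lem}\label{local}
Let $c_v=\log 8$ for infinite $v$, and $c_v=0$ for finite $v$. Then
$$g_v(X,Y)\le\lambda_v(X)+\lambda_v(Y)+c_v\qquad(X\neq Y).$$
For $F\neq0$ in $L(wO)\otimes\C_v$, the number $m_v(F)=\log|\lc F|_v+\lambda_v((F)_0)$ differs from $\log\|F\|_v$ by at most a constant $c_v'$, and $\sum_vc_v'$ is small. In particular $|\hgt(F)-\lambda((F)_0)|$ is small for algebraic $F$.
\end{lem}

\begin{proof}
Let $u=g_v(\cdot,Y)$. It is subharmonic off $O$. Also $u+\log|z|_v$ is subharmonic on the disc and vanishes at $O$. By Jensen's formula, the mean of $u$ on the boundary of the disc is $\lambda_v(Y)$. We claim that $u\le\lambda_v(Y)+c_v$ on that boundary. For finite $v$ the boundary is a single point, and there is nothing to prove.

For infinite $v$, let $M(r)$ be the maximum of $u$ on $|z|=r$. The maximum principle outside the disc of radius $r_v/2$ gives $M(r_v)\le M(r_v/2)$. The function $u+\log|z/r_v|-M(r_v)$ is subharmonic and nonpositive on the disc. The Poisson kernel at half the radius is at least $1/3$, so
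$$M(r_v/2)-\log2-M(r_v)\le\tfrac13\big(\lambda_v(Y)-M(r_v)\big).$$
The claim follows. The maximum principle, for $u$ outside the disc and for $u+\log|z|_v$ inside it, now gives the first inequality.

On the boundary, $\log|F|_v$ therefore has mean $m_v(F)$ and maximum at most $m_v(F)+wc_v$. Cauchy's inequalities bound the coordinates of $F$ by the maximum of $|F|_v$. Conversely, that maximum is at most $\|F\|_v$ times a factor whose logarithms have small sum over $v$. This is because the basis has small height, $|x|_v=1/r_v$ on the boundary, and $|y_t|_v^k=\prod_\alpha|x-\alpha|_v^{(tm_\alpha\bmod k)}$. The last assertion follows from the product formula.
\end{proof}

\begin{lem}\label{sub}
Let $E$ be effective of degree $s$, and let $s+2g\le w'\le w$. Then
$$\hgt L(w'O-E)\le(w'-s+1)\lambda(E)+\tfrac12\hat h([E])+C,$$
where $C$ is small and independent of $E$.
\end{lem}

\begin{proof}
Write $E=X_1+\dots+X_s$ and $V_i=L(w'O-X_1-\dots-X_i)$. The space $V_0$ is a coordinate subspace, of height $0$. By Riemann--Roch, $V_i$ is a hyperplane of $V_{i-1}$. It is the kernel of the form $e_i$ giving the first Taylor coefficient at $X_i$ that is not forced to vanish on $V_{i-1}$. Hence
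$$\hgt V_i=\hgt V_{i-1}+\sum_v\log\|e_i\|_v,$$
where $\|e_i\|_v$ is the operator norm on $V_{i-1}\otimes\C_v$.

A function $F$ in this space has at most $w'-i+1$ zeros besides $X_1,\dots,X_{i-1}$. Applying Lemma \ref{local} to these other zeros gives
$$\log|e_i(F)|_v\le m_v(F)+\sum_{j<i}\big(g_v(X_i,X_j)-\lambda_v(X_j)\big)+(w'-i+1)\big(\lambda_v(X_i)+c_v\big).$$
Replace $m_v(F)$ by $\log\|F\|_v+c_v'$, and sum over $v$ and $i$. The coefficient of $\lambda(X_i)$ is $(w'-i+1)-(s-i)=w'-s+1$. Finally,
$$2\sum_{j<i}\langle[X_i],[X_j]\rangle=\hat h([E])-\sum_i\hat h([X_i])\le\hat h([E]).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Lambda(\mathbf x)$ be the infimum of $\lambda(E)$ over the effective $E$, defined over $\Qb$, with $[E]=\mathbf x$ and $\deg E\le3g$. For such an $E$, apply Lemma \ref{sub} with $w'=\deg E+3g$. The space $V=L(w'O-E)$ has dimension $2g+1$.

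By the absolute Siegel lemma \cite{RT}, a subspace $V$ of dimension $m$ contains a nonzero algebraic vector of height at most $\hgt(V)/m+m$. Let $F$ be such a vector, and write $(F)_0=E+E'$. Then $[E']=-\mathbf x$ and $\deg E'\le3g$. By Lemma \ref{local},
$$\lambda(E)+\lambda(E')\le\frac{3g+1}{2g+1}\lambda(E)+\tfrac12\hat h(\mathbf x)+C'$$
with $C'$ small. So $\Lambda(-\mathbf x)\le\frac12\Lambda(\mathbf x)+\frac12\hat h(\mathbf x)+C'$. The same inequality holds with $\mathbf x$ and $-\mathbf x$ exchanged. Hence $\Lambda(\pm\mathbf x)\le\hat h(\mathbf x)+2C'$.

Now choose $E'$ in the class $-\mathbf x$, of degree at most $3g$, with $\lambda(E')\le\hat h(\mathbf x)+2C'+1$. The entries of a reduced echelon basis are ratios of Pl\"ucker coordinates. So Lemma \ref{sub} bounds the height of the monic $F\in V_{E'}$ of least pole order by a small multiple of $1+\hat h(\mathbf x)$. The reduced divisor of $\mathbf x$ is $E=(F)_0-E'$, so $\lambda(E)$ satisfies a bound of the same form. A last application of Lemma \ref{sub} bounds $\hgt V_E$.
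\end{proof}

\begin{lem}\label{poles}
For $X\in\Sigma$, the height $\hat h([X])$ is small.
\end{lem}

\begin{proof}
The system $V_X$ has no base point, and it has a basis of small height. Let $F_1$ be a basis element, with $(F_1)_0=X+E_1$. Some combination $F_2$ of the basis with integer coefficients in $[0,w]$ has $(F_2)_0=X+E_2$ with $E_2$ disjoint from $E_1$, since fewer than $w$ hyperplanes must be avoided. By Lemma \ref{local},
$$\hat h([X])=\langle[E_1],[E_2]\rangle\le w\big(\lambda(E_1)+\lambda(E_2)\big)+w^2\log8,$$
and the right side is small.
\end{proof}

\subsection{Torsion test}

We combine reduction modulo a prime, as in \cite{Ri,Tr}, with the expansion in base $-2$ of \cite{Co}. The algorithm stops when the coefficients exceed a small bound $\mathcal B$, which is fixed in the proof below.

\medskip
\noindent\alg{Logarithm}\\
\textsf{Input:} An integral divisor $\Delta$ of degree $0$ supported on $\Sigma$, defined over an extension $\K'$ of $\K$. Both $\Delta$ and $\K'$ have small size.\\
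\textsf{Output:} A sum of logarithms whose differential has residue divisor $\Delta$, or ``Not torsion''.
\begin{enumerate}
\item Find the least odd prime $p$ which divides none of the following: $k$, the discriminant of the polynomial defining $\K'$, the denominators of $S$, the norm of the discriminant of the square free part of $S$. Compute the order $N$ of the Jacobian over a residue field $\mathbb F_q$ of $\K'$ above $p$.
\item Write $N\Delta=\sum_{t=0}^l(-2)^t\epsilon_t$, where the $\epsilon_t$ have coefficients in $\{0,1\}$. Put $E_{l+1}=0$.
\item For $t=l,\dots,0$, find the monic function $F_t$ regular off $O$, of least pole order, with $(F_t)_0\ge\epsilon_t+2E_{t+1}$. Put $E_t=(F_t)_0-\epsilon_t-2E_{t+1}$. If $V_{E_t}$ has bit size above $\mathcal B$, return ``Not torsion''.
\item If $E_0\ne0$, return ``Not torsion''. Otherwise return $\frac1N\sum_t(-2)^t\ln F_t$.
\end{enumerate}

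\begin{prop}\label{torsion}
Algorithm \alg{Logarithm} is correct and its bit cost is small.
\end{prop}

\begin{proof}
The sum $\sum_t(-2)^t(F_t)_0$ telescopes to $N\Delta+E_0$. So any expression returned is correct.

Conversely, assume that $\Delta$ is torsion. Reduction above $p$ is injective on torsion \cite{Ka}, so $N\Delta$ is principal. By descending induction, $E_t$ is the reduced divisor of the class $-\sum_{i\ge t}(-2)^{i-t}[\epsilon_i]$. In particular $E_0=0$. After tensoring the Jacobian with $\mathbb R$, this class equals
$$(-2)^{-t}\sum_{i<t}(-2)^i[\epsilon_i].$$
This is a combination of the $[X]$, $X\in\Sigma$, with coefficients of modulus less than $1$. By Lemma \ref{poles} and Theorem \ref{thm3}, the entries of $V_{E_t}$ have small height. They lie in $\K'$, so $V_{E_t}$ has small bit size. We take this bound as $\mathcal B$. Then the algorithm does not stop early.

We turn to the cost. The prime $p$ is small, and so is $\log N\le2g\log(1+\sqrt q)$. The algorithm of Lauder and Wan \cite{LW} computes the zeta function of the affine curve $y^k=\bar S(x)$ deterministically, in time polynomial in $p$, $\log q$ and the degree. It differs from the zeta function of the smooth projective curve only by cyclotomic factors. Removing these gives the numerator of the latter, whose value at $1$ is $N$.

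The number $l$ is small. Each $\epsilon_t$ is defined over $\K'$, and $V_{\epsilon_t}$ is found by evaluation at its points. For divisors $D_1,D_2$ of degree at least $2g+1$, the products of elements of $L(D_1)$ and $L(D_2)$ span $L(D_1+D_2)$ \cite[Lemma 2.2]{KM}. Hence
$$V'=V_{E_{t+1}}V_{E_{t+1}}V_{\epsilon_t}=L(3wO-2E_{t+1}-\epsilon_t).$$
The function $F_t$ is the last vector of the echelon basis of $V'$. Since $V'$ has no base point,
$$V_{E_t}=\{F\in L(wO):\ FV'\subset F_t\,L(4wO)\}.$$
So each pass of step 3 is linear algebra on data of small size.
\end{proof}

\subsection{Elementary Integration Algorithm}

\noindent\alg{ElementaryIntegrate}\\
\textsf{Input:} A superelliptic integral $I$.\\
\textsf{Output:} An elementary expression for $I$, or ``Not elementary''.
\begin{enumerate}
\item Normalize as in Section \ref{herm}. If the integrand is rational, integrate it and stop.
\item Compute $G$ and $\Omega=Ry^{-a}dx$ by Proposition \ref{hermite}. If $G$ does not exist, return ``Not elementary''.
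\item If the input satisfies $k\ge(2dD)^{c_0}h^3$, test whether $R=F(S)S'$ for some $F$. If so, return $Gy^{-a}$ plus the sum \eqref{eqout}. If not, return ``Not elementary''.
\item Pass to the model of Section \ref{rep}. Compute the divisors $\Delta_{X,\beta}$, and apply \alg{Logarithm} to each one after clearing its denominators. If one is not torsion, return ``Not elementary''. Otherwise we obtain the $\Omega_{X,\beta}$ and their primitives.
\item Solve the $\K$-linear system \eqref{eqtr} for the $c_{X,\beta}$. If it has no solution, return ``Not elementary''. Otherwise return $Gy^{-a}$ plus the corresponding sum of logarithms.
\end{enumerate}
The constant factors and changes of variable of steps 1 and 4 are undone in the output.

\begin{proof}[Proof of Theorem \ref{thm1}]
Correctness follows from Propositions \ref{hermite}, \ref{trace} and \ref{torsion} and from Theorem \ref{thm2}. Steps 1 to 3 take time polynomial in $d,D,h$ and $\log k$.

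Steps 4 and 5 are reached only when $k<(2dD)^{c_0}h^3$, and then every small quantity is at most $(2dDh)^{O(1)}$. The number of pairs $(X,\beta)$ is small. Each coefficient of $\Delta_{X,\beta}$ is a trace from a field $\K(X,Y)$ generated by only two poles. Such a field has small degree and is found by factorization. So the $\Delta_{X,\beta}$ are computed in small time, and Proposition \ref{torsion} applies to them. Each $\Omega_{X,\beta}$ is a small number of terms $dF_t/F_t$ of small size, with rational coefficients of small size. Hence the system \eqref{eqtr} has small size too.
\end{proof}

\section{Conclusion}

Elementary integration of superelliptic integrals takes deterministic polynomial time in the binary length of the input, although the underlying curve may have exponential genus. Arithmetic in the Jacobian is needed only for polynomially bounded $k$. Beyond that range, one substitution accounts for all elementary integrals. We have not optimized the exponents or computed $c_0$, and the algorithm has not been implemented.

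Two stronger statements remain unproved. First, we expect Theorem \ref{thm2} to hold with a threshold depending on $d$ alone. Our proof uses $D$ and $h$ in Lemma \ref{conj} and in the choice of a good prime. Second, one would like to allow products of radicals with independent exponents written in binary. There may then be no type without holomorphic differentials, and Step 1 of Lemma \ref{frob} is not available.

\end{document}
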